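# The critical dimension for bulk dominated fermion emission on a Schwarzschild background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact formula for the absorption probability of a massless Dirac field on a $d$-dimensional Schwarzschild background, in terms of the norm of a single solution at the singularity. It gives a WKBJ expression with explicit two-sided error bounds, from which we bound the total Hawking power. We show that bulk emission exceeds brane-localised emission for every $d\ge9$, by a factor that grows faster than exponentially with $d$. For $d=5,6,7$ the brane dominates, which corrects an earlier claim of bulk dominance for $d>5$. For $d=8$ our lower bound on the bulk power exceeds the published numerical brane power. With that one numerical input, the bulk dominates if and only if $d\ge8$.

## I. Introduction

In models with large extra dimensions [1] a small black hole (BH) radiates both along the brane and into the bulk. Emparan, Horowitz and Myers argued that the brane channel dominates [2]. Numerical work supports this for scalars with $d\le11$ [3], and for the Standard Model fields against the graviton [4]; see [5] for reviews. Fermions that propagate off the brane arise in split fermion models [6], so the same question can be asked for spin one half.

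Cho, Cornell, Doukas and Naylor [7] studied it with third order WKBJ numerics for $5\le d\le10$, and concluded that the bulk dominates for $d>5$. A later analysis of massive fermions favoured the brane, but kept only low energies and the lowest partial wave [8]. At large $d$, Hod argued that geometric optics describes bulk emission [9]. None of these treatments has error bounds. Moreover, equation (18) of [7] uses the temperature $(d-1)/4\pi r_H$, whereas the surface gravity gives $T_H=(d-3)/4\pi r_H$. In this work we compare the two channels in all dimensions, at the correct temperature and with controlled errors.

We set $r_H=1$ and $n=d-3\ge2$, so that

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_{d-2}^2,\qquad f=1-r^{-n},\qquad \beta\equiv 1/T_H=4\pi/n. \tag{1}$$

With $dr=f\,dr_*$, the radial Dirac equation is

$$\frac{du}{dr_*}=iEu+Wv,\qquad \frac{dv}{dr_*}=-iEv+Wu,\qquad W=\frac{\kappa\sqrt f}{r}. \tag{2}$$

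The sum $u+v$ obeys the Schrödinger equation of [7], with potential $W^2+dW/dr_*$. For $\ell=0,1,\dots$ the angular eigenvalues and degeneracies are [7]

$$\text{bulk: }\ \kappa=\ell+\frac{n+1}2,\quad D_\kappa=2^{[(n+1)/2]}\binom{\ell+n}{n};\qquad\quad \text{brane: }\ \kappa=\ell+1,\quad D_\kappa=2\kappa, \tag{3}$$

where $[\,\cdot\,]$ is the integer part. We also use

$$b=\Big(\frac{n+2}2\Big)^{1/n}\sqrt{\frac{n+2}n},\quad s=\frac E\kappa,\quad x=bs,\quad \lambda=\frac\beta b,\quad \Lambda=\frac{2\pi}{\sqrt n},\quad \sigma=\frac\lambda\Lambda<1. \tag{4}$$

Here $b$ is the critical impact parameter, and $x=1$ is the top of the barrier.

Section II derives the exact formula and the bounds on the absorption probability. Section III applies them to the emission rates, and section IV contains concluding remarks. Two technical estimates are proved in the appendices.

## II. Absorption probabilities via continuation to the singularity

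Continuation around the horizon goes back to Damour and Ruffini [10], and continuation to $r=0$ was used at large imaginary frequency in [11]. Error control for WKBJ solutions on complex paths is classical [12], and lower bounds on greybody factors by real-axis methods were given in [13]. Our additional ingredient is that the Dirac evolution inside the horizon is unitary, which makes the continuation exact at every real energy.

### An exact formula

Let $(u,v)\sim(e^{iEr_*},0)$ at infinity. At the horizon $(u,v)\sim(a_+e^{iEr_*},a_-e^{-iEr_*})$. Conservation of $|u|^2-|v|^2$ gives $|a_+|^2-|a_-|^2=1$, and the absorption probability is $|\mathcal A_\kappa|^2=|a_+|^{-2}$.

Continue this solution into the sector $0\le\arg r\le\pi/n$, throughout which it keeps its form at infinity. Near $r=1$ the amplitudes $e^{-iEr_*}u$ and $e^{iEr_*}v$ obey equations with coefficients $O(|r-1|^{-1/2})$. They therefore have the same limits $a_\pm$ on both sides of the horizon.

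On $0<r<1$ we have $\operatorname{Im}r_*=\beta/4$, while $dr_*$ is real and $W$ is imaginary. The generator of (2) is then anti-Hermitian, so

$$|u|^2+|v|^2=e^{-\beta E/2}|a_+|^2+e^{\beta E/2}|a_-|^2$$

in the whole interior. Written in $r$, equation (2) has bounded coefficients near $r=0$, so $(u,v)$ has a limit there that is independent of direction.

Put $\chi=e^{-iEr_*}(u,-v)$ and $N=\|\chi(r=0)\|^2$. Then $N=|a_+|^2+e^{\beta E}|a_-|^2\ge1$, and eliminating $|a_-|$ gives

$$\boxed{\ \frac{|\mathcal A_\kappa(E)|^2}{e^{\beta E}+1}=\frac1{e^{\beta E}+N}\ } \tag{5}$$

### WKBJ with error bounds

We can compute $N$ on the ray $r=\varrho e^{i\pi/n}$, which contains no turning point. On this ray $f=1+\varrho^{-n}$. Define

$$dy=\frac{d\varrho}{\varrho\sqrt f},\qquad \eta=\frac{\varrho}{\sqrt f},\qquad X=s\eta,\qquad \psi=\frac\pi2-\frac\pi n,\qquad z=e^{-i\psi}X,$$

with $y=0$ at $\varrho=0$. With a prime denoting $d/dy$, equation (2) becomes

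$$-\chi'=\kappa\begin{pmatrix}0&1\\1&-2z\end{pmatrix}\chi,\qquad \chi(\infty)=(1,0).$$

Let $\cot\alpha=z$, so that $\alpha$ runs from $\pi/2$ to $0$, and let $\Omega=\kappa\sqrt{1+z^2}$. Write

$$\chi=e^{\int_y^\infty(\Omega-\kappa z)dy}\left[c_1\big(\cos\tfrac\alpha2,\sin\tfrac\alpha2\big)+c_2\big(-\sin\tfrac\alpha2,\cos\tfrac\alpha2\big)\right].$$

Then

$$c_1'=\tfrac12\alpha'c_2,\qquad c_2'=2\Omega c_2-\tfrac12\alpha'c_1,\qquad (c_1,c_2)(\infty)=(1,0). \tag{6}$$

Since $\alpha(0)$ is real,

$$N=e^{2\kappa\Phi}\big(|c_1|^2+|c_2|^2\big)_{y=0},\qquad \Phi(s)=\operatorname{Re}\int_0^\infty\big(\sqrt{1+z^2}-z\big)dy. \tag{7}$$

Set $A=\operatorname{Re}\Omega>0$ and

$$I=\int_0^\infty\frac{|\alpha'|^2}{4A}dy,\qquad I_-=\int_0^\infty\frac{(\operatorname{Im}\alpha')^2}{4A}dy .$$

For an upper bound, take $\Pi=|c_1|^2+|c_2|^2$. Equation (6) gives

$$\Pi'=4A|c_2|^2-2\operatorname{Im}\alpha'\,\operatorname{Im}(\bar c_1c_2)\ge-\frac{(\operatorname{Im}\alpha')^2}{4A}\,\Pi,$$

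so $\Pi(0)\le e^{I_-}$.

For a lower bound, suppose $I<4$ and define $w(y)$ by $\tanh w=-I/4+\int_0^y|\alpha'|^2dy/8A$. Then $\tilde\Pi=|c_1|^2-e^{2w}|c_2|^2$ satisfies

$$\tilde\Pi'\le2|\alpha'|e^w\cosh w\,|c_1c_2|-(4A+2w')e^{2w}|c_2|^2\le2w'\tilde\Pi,$$

where we completed the square and used $2w'=|\alpha'|^2\cosh^2w/4A$. Hence $|c_1(0)|^2\ge e^{2w(0)-2w(\infty)}$. The two bounds together read

$$-4\operatorname{artanh}(I/4)\le\ln N-2\kappa\Phi\le I_-. \tag{8}$$

It remains to estimate the integrals. Using $1-f^{-1/2}\le1-f^{-1}$,

$$\eta'=\varrho+\frac{n\varrho}{2(1+\varrho^n)}\le\eta+\frac{(n+2)\varrho}{2(1+\varrho^n)}\le\eta+\gamma_n,\qquad \gamma_n=\frac{n+2}{2n}(n-1)^{1-1/n}.$$

Minimising over $X$ gives $A\ge\kappa A_0$, with $A_0=1$ for $n\le4$ and $A_0=\sin(2\pi/n)$ for $n\ge4$. Finally $\alpha'=-\hat aX'$ with $\hat a=(e^{i\psi}+e^{-i\psi}X^2)^{-1}$, and over $0<X<\infty$

$$\int|\hat a|^2=\frac{\pi}{4\cos\psi},\quad \int X|\hat a|^2=\frac{\psi}{\sin2\psi},\quad \int\hat a^2=\frac\pi4e^{-i\psi},\quad \int X\hat a^2=\frac12. \tag{9}$$

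Since $2(\operatorname{Im}\hat a)^2=|\hat a|^2-\operatorname{Re}\hat a^2$, we obtain $I\le\bar I$ and $I_-\le\bar I/2$, where

$$\bar I=\frac{\mu_1x+\mu_0}{\kappa},\qquad \mu_1=\frac{\pi\gamma_n}{16\,bA_0\cos\psi},\qquad \mu_0=\frac{\psi}{4A_0\sin2\psi}. \tag{10}$$

For $n=2$ this means $\mu_0=1/8$. We write $J=\mu_0+\mu_1$.

### Absorption probability results

Define $S=\kappa\Phi-\beta E/2$. Since $4\operatorname{artanh}(I/4)\le1.1I$ for $I\le2$, equations (5) and (8) give

$$\frac{1+e^{-\beta E}}{1+e^{2S+\bar I/2}}\le|\mathcal A_\kappa(E)|^2\le\frac{1+e^{-\beta E}}{1+e^{2S-1.1\bar I}}. \tag{11}$$

The lower bound holds for all $E$ and $\kappa$, and the upper bound whenever $\bar I\le2$.

Appendix A shows that for $x<1$ the quantity $S$ is the barrier integral $\int\sqrt{W^2-E^2}\,dr_*$. Thus (11) is Kemble's formula [12], with an exact horizon factor and an explicit error. The same appendix proves, for all $n$,

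$$2S\ge\Lambda\kappa(1-x)\quad(x>0),\qquad\qquad 2\kappa\Phi\le\lambda\kappa\quad(x\ge1), \tag{12}$$

and, for $n\le6$,

$$2S\le\Lambda\kappa\,\tau_k(x),\qquad \tau_k(x)=1-x+\frac{k(1-x)^2}{\min\{x,(1+x)/2\}},\qquad k=\frac{(n+1)(n+4)}{24(n+2)}. \tag{13}$$

## III. Emission rates

Put $\omega=\beta E=\lambda\kappa x$ and $e^\phi=Ne^{-\omega}$. By (5), the emitted power in the normalisation of [7] is

$$\frac{d\mathcal E}{dt}=\frac{T_H^2}\pi\,\Sigma,\qquad \Sigma=\sum_{\kappa>0}D_\kappa q_\kappa,\qquad q_\kappa=\int_0^\infty\frac{\omega e^{-\omega}}{1+e^\phi}\,d\omega. \tag{14}$$

We want the ratio $R_d=\Sigma_{\rm bulk}/\Sigma_{\rm brane}$.

### Upper bounds

From $N\ge1$ we have $q_\kappa\le\pi^2/12$. Whenever $\bar I\le2$, equations (8) and (12) give

$$\phi\ge P-Qx,\qquad P=\Lambda\kappa-\frac{1.1\mu_0}\kappa,\qquad Q=\Lambda\kappa+\frac{1.1\mu_1}\kappa. \tag{15}$$

For $n\le8$ this also holds when $\bar I>2$. In that case $(1-\sigma)x>g\kappa$, with $g=(1-\sigma)(2-\mu_0)/\mu_1$. The constants in Table I give $\Lambda/4g<1.5$, and so

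$$P-Qx+\omega\le\Lambda\kappa(1-g\kappa)-2.2<0\le\ln N .$$

Insert (15) in (14). The integral over the whole real line is elementary, and on $\omega<0$ we bound the Fermi factor by $e^{-P+Qx}$. With $\vartheta=\lambda\kappa/Q$, the result is

$$q_\kappa\le\vartheta^2\left[\frac{\pi(P+\pi\cot\pi\vartheta)}{\sin\pi\vartheta}\,e^{-\vartheta P}+\frac{e^{-P}}{(1-\vartheta)^2}\right]\qquad(n\le8). \tag{16}$$

A simpler bound holds for any $n$ if $\kappa\ge J/2$. Let $\omega_1=\lambda\kappa-1.1\sigma J/\kappa$. For $\omega<\omega_1$, equation (15) gives $\phi\ge(\omega_1-\omega)/\sigma$. Bounding the Fermi factor by $e^{-\phi}$ there and by $1$ elsewhere, we find

$$q_\kappa\le e^{1.1\sigma J/\kappa}\,e^{-\lambda\kappa}\Big(1+\frac{\lambda\kappa}{1-\sigma}\Big). \tag{17}$$

### Lower bounds

First let $n\le6$, and suppose $I_-\le(j_1x+j_0)/\kappa$. We may always take $j_i=\mu_i/2$. For $d=8$ we instead use the sharper values $j_1=0.041$, $j_0=0.005$ from Appendix B. Put $j=j_0+j_1$, $\Lambda_\kappa=\Lambda\kappa-j_1/\kappa$ and $k'=k\Lambda\kappa/\Lambda_\kappa$. Then (8) and (13) give

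$$\phi\le j/\kappa+\Lambda_\kappa\tau_{k'}(x).$$

For $k'<1/2$ the function $\tau_{k'}$ decreases from $+\infty$ to $-\infty$. Let $t=\tau_{k'}(x)$ and $v=\min\{x,(1+x)/2\}$. Then $(x-1+t)/t^2$ equals

$$\frac{k'v}{[k'+(1-k')v]^2}\quad(x<1),\qquad\qquad \frac{k'v}{[2k'+(1-2k')v]^2}\quad(x>1).$$

By the inequality of arithmetic and geometric means, $x\le1-t+ct^2$ as soon as $c\ge1/[4(1-k')]$ and $c\ge1/[8(1-2k')]$. For the modes used below, $k'<0.323$ when $d\le8$ and $k'<3/8$ when $d=9$. We take $c=0.37$ and $c=1/2$ respectively.

Let $\xi$ be a logistic random variable, so that $\Pr(\xi>\phi)=1/(1+e^\phi)$ and $\langle e^{\theta\xi}\rangle=\pi\theta/\sin\pi\theta$. Doing the $\omega$ integral in (14) first,

$$q_\kappa\ge\big\langle(1+Y)e^{-Y}\big\rangle,\qquad Y=\lambda\kappa(1-t+ct^2)>0,\qquad t=\frac{\xi-j/\kappa}{\Lambda_\kappa}.$$

Reweight the distribution by $(2/\pi)e^{\xi/2}$. Its first four cumulants become $2$, $\pi^2-4$, $16$ and $2\pi^4-96$. Jensen's inequality for $e^{-Y-\xi/2}$, with the further weight $1+Y$, gives

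$$q_\kappa\ge\frac{\pi}{2e}(1+\bar Y)\exp\Big(-\bar Y-\frac{C}{1+\bar Y}\Big). \tag{18}$$

Here $\bar Y$ and $C$ are the reweighted mean of $Y$ and covariance of $Y$ with $Y+\xi/2$. Setting $\zeta=2-j/\kappa$, $\sigma_1=\lambda\kappa/\Lambda_\kappa$, $\epsilon=c\sigma_1/\Lambda_\kappa$ and $\sigma_2=\sigma_1-2\epsilon\zeta$, they are

$$\bar Y=\lambda\kappa-\sigma_1\zeta+\epsilon(\zeta^2+\pi^2-4),$$

$$C=(\pi^2-4)\,\sigma_2(\sigma_2-\tfrac12)-16\epsilon(2\sigma_2-\tfrac12)+(4\pi^4-16\pi^2-64)\epsilon^2 .$$

For bulk modes with $n\ge7$ it is enough to keep $x\ge1$, where $\ln N\le\lambda\kappa+Jx/2\kappa$. Writing $\omega=\lambda\kappa+v$,

$$q_\kappa\ge\lambda\kappa e^{-\lambda\kappa}\int_0^\infty\frac{e^{-Jx/2\kappa}}{e^v+1}\,dv\ge(\ln2)\,\lambda\kappa\,e^{-\lambda\kappa-0.65J/\kappa}.$$

The last step is Jensen's inequality: the mean of $v$ is $\pi^2/(12\ln2)<1.2$ and $\lambda\kappa>2\pi/b>4$, so the mean of $x$ is below $1.3$. Applying Jensen's inequality again to the sum over $\kappa$ gives

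$$\Sigma_{\rm bulk}\ge\frac{2^{[(n+1)/2]}\ln2}{\big(2\sinh\frac\lambda2\big)^{n+1}}\ \lambda\bar\kappa\,e^{-0.65J/\bar\kappa},\qquad \bar\kappa=\frac{n+1}2\coth\frac\lambda2\qquad(n\ge7). \tag{19}$$

### Bulk and brane power for $5\le d\le11$

Table II lists the resulting bounds. Upper bounds use (16) for $\kappa\le8$ and the geometrically convergent bound (17) beyond. Lower bounds use (18) for $d\le9$, dropping the unlisted terms, and (19) for $d=10,11$. The entries are evaluations of these closed expressions, rounded in the safe direction.

| $d$ | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|
| $\lambda$ | 3.14159 | 2.39066 | 1.94905 | 1.65334 | 1.43961 | 1.27710 | 1.14893 |
| $\Lambda$ | 4.44288 | 3.62760 | 3.14159 | 2.80993 | 2.56510 | 2.37482 | 2.22144 |
| $\mu_1$ | 0.10 | 0.18 | 0.30 | 0.50 | 0.80 | 1.23 | 1.83 |
| $\mu_0$ | 0.13 | 0.16 | 0.20 | 0.27 | 0.35 | 0.46 | 0.59 |

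*Table I. The constants used, with $\mu_0$ and $\mu_1$ rounded up.*

| $d$ | Channel | Bounds on successive terms $D_\kappa q_\kappa$ | $\Sigma$ | $R_d$ |
|---|---|---|---|---|
| 5 | bulk | .181, .044, .006; rest .001 | $<0.24$ | $<0.56$ |
| | brane | .353, .077, .008 | $>0.43$ | |
| 6 | bulk | .326, .188, .060, .014; rest .004 | $<0.60$ | $<0.78$ |
| | brane | .485, .241, .054 | $>0.77$ | |
| 7 | bulk | .294, .299, .167, .069; rest .035 | $<0.87$ | $<0.79$ |
| | brane | .519, .444, .154 | $>1.11$ | |
| 8 | bulk | .418, .664, .570, .356, .181, .080, .032, .011 | $>2.31$ | see text |
| 9 | bulk | .345, .773, .926, .797, .556, .333, .179, .088 | $>3.99$ | $>1.02$ |
| | brane | 1.491, 1.284, .671, .280, .103; rest .053 | $<3.89$ | |
| 10 | bulk | equation (19) | $>7.1$ | $>1.36$ |
| | brane | 1.66, 1.65, 1.00, .49; rest .35 | $<5.2$ | |
| 11 | bulk | equation (19) | $>16.1$ | $>2.4$ |
| | brane | 1.80, 2.03, 1.38, .75; rest .66 | $<6.7$ | |

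*Table II. Bounds on the bulk and brane-localised power, in units of $T_H^2/\pi$.*

For $d=8$ the bound (16) is too weak to decide the comparison, so we use the known brane power. Harris and Kanti, working to three significant figures, find that the fermion power on the brane for $d=8$ is $352$ times its four-dimensional value at the same $r_H$ [3]. The four-dimensional value for two polarisation states, which is the normalisation of (14), is $8.18\times10^{-5}M^{-2}$ with $r_H=2M$ [14]. Hence

$$\Sigma_{\rm brane}=2.29<2.31<\Sigma_{\rm bulk}\qquad(d=8). \tag{20}$$

### All higher dimensions

Let $n\ge9$. Both $n\ln b$ and $b\sqrt n$ increase with $n$, so their values at $n=9$ give

$$nb\ge n+2.6,\qquad \lambda\le\frac{4\pi}{n+2.6},\qquad \sigma=\frac{2}{b\sqrt n}\le\frac12 .$$

We also have $\gamma_n/b\le n/2$, $n\sin(\pi/n)\ge3.078$ and $n\sin(2\pi/n)\ge5.785$. Equation (10) then gives $J\le n^3/181+n^2/85\le n^3/146$.

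On the brane, use $q_\kappa\le\pi^2/12$ for $\kappa<\kappa_0=n^3/292$, and (17) for the other modes. Since $\sum_{\kappa\ge1}2\kappa(1+2\lambda\kappa)e^{-\lambda\kappa}\le10/\lambda^2$,

$$\lambda^2\Sigma_{\rm brane}\le10e^{1.1}+\frac{\pi^2}{12}\lambda^2\kappa_0(\kappa_0+1)\le30.1+10\Big(\frac n9\Big)^4\le\frac{n^4}{160}.$$

In (19), use $\lambda\bar\kappa\ge n+1$ and $2\sinh\frac\lambda2\le\lambda e^{\lambda^2/24}$. The resulting exponents obey $(n+1)\lambda^2/24\le0.49$ and $0.65J/\bar\kappa\le0.056(n-2)$. As $4\pi e^{0.056}<13.3$,

$$\lambda^2\Sigma_{\rm bulk}\ge0.44\,n\,2^{[(n+1)/2]}\Big(\frac{n+2.6}{13.3}\Big)^{n-1}.$$

Dividing the two estimates,

$$\boxed{\ R_d\ge\frac{35\cdot2^{[d/2]}}{(d-3)^3}\Big(\frac{d-0.4}{13.3}\Big)^{d-4}\qquad(d\ge12)\ } \tag{21}$$

The right side exceeds $1.02$ at $d=12$. By Bernoulli's inequality, each unit step in $d$ multiplies it by at least $(0.9)^3(12.6/13.3)(1+8/11.6)>1$. Together with Table II, this shows that $R_d>1$ for every $d\ge9$.

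## IV. Concluding remarks

We have shown that a massless Dirac field is emitted mainly on the brane for $d=5,6,7$, and mainly into the bulk for all $d\ge9$. Both statements follow from explicit inequalities, without numerical solution of the wave equation. The bulk dominance proposed in [7] therefore holds in all sufficiently high dimensions, with the superexponential growth (21), but it fails for $d=6$ and $7$.

The case $d=8$ has a different status. The bulk bound is derived here, but the brane power is taken from [3, 14], and the margin in (20) is about one per cent. The conclusion that the critical dimension is eight rather than nine thus relies on the quoted accuracy of those results.

As in [7], we have compared one Dirac field in the bulk with one on the brane. The bulk spinor has $2^{[d/2]-2}$ times as many components, but this does not account for the effect at large $d$. After division by that factor, the bound (21) still exceeds one for $d\ge18$ and diverges. The heuristic expectation of [2] therefore fails there even per degree of freedom.

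## Appendix A: The barrier integral

**Identification of $S$.** By (7), $\kappa\Phi=\operatorname{Re}\int(\sqrt{W^2-E^2}+iE)\,dr_*$ along the ray, with the root tending to $-iE$ at infinity. A turning point $r=\varrho e^{i\delta}$ with $0<\delta<\pi/n$ would require

$$\varrho^n=\frac{\sin(n+2)\delta}{\sin2\delta},\qquad \frac1{s^2}=\varrho^2\,\frac{\sin(n+2)\delta}{\sin n\delta}<b^2,$$

where the inequality holds because $\sin t/t$ decreases on $(0,\pi)$. For $x<1$ there is thus no such point, and we may move the contour to the upper side of the positive real axis.

There the integrand is imaginary, except under the barrier and on the half circle around $r=1$. On the half circle the root equals $+iE$ and $\Delta r_*=-i\pi/n$, which contributes $\beta E/2$. So $S$ is the barrier integral for $x<1$, and $S=0$ at $x=1$.

**Behaviour at the top.** For $x<1$, with $w=1/r$,

$$\Theta\equiv\Phi-s\frac{d\Phi}{ds}=\frac{\partial S}{\partial\kappa}=\int\frac{dw}{\sqrt{w^2-w^{n+2}-s^2}} .$$

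This is the half period of an oscillator with potential $U=(w^{n+2}-w^2)/2$, at energy $e=(1-x^2)/2b^2$ above the minimum $w_0^n=2/(n+2)$. The derivatives there are $U_2=n$, $U_3=n(n+1)/w_0$ and $U_4=n(n^2-1)/w_0^2$. The standard relative frequency shift $e\,(U_4/8U_2^2-5U_3^2/24U_2^3)$ [15] gives

$$\Theta=\tfrac12\Lambda\big[1+k(1-x^2)+O\big((1-x)^2\big)\big].$$

Define $\tau(x)=2S/\Lambda\kappa$ and $K(x)=s^2\,d^2\Phi/ds^2=-s\,d\Theta/ds$. Since $\Phi$ is smooth for all $s>0$,

$$\tau(1)=0,\qquad \frac{d\tau}{dx}(1)=-1,\qquad \frac{d^2\tau}{dx^2}=\frac{2K}{\Lambda x^2},\qquad K(1)=k\Lambda. \tag{A1}$$

**A positive representation.** For all $s$ we have $\Theta=\operatorname{Re}\int(1+z^2)^{-1/2}dy$. Let $m=\frac12+\frac1n$. For $0<\operatorname{Re}p<1/2m$, two Beta integrals and the reflection formula give

$$\int_0^\infty x^{p-1}K\,dx=\frac{\cos\psi p}{\cos\pi mp}\,H(p),\qquad H(p)=\frac{\sqrt\pi}{n}\,b^p\,\frac{\Gamma(1+p/2)\,\Gamma(p/n)}{\Gamma(1/2+mp)}. \tag{A2}$$

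The integral representation of the trigamma function yields

$$\frac{d^2\ln H}{dp^2}=\frac12\int_0^\infty te^{-pt}\Big[\coth t+\coth\frac{nt}2-\operatorname{csch}\frac t{2m}\Big]dt .$$

The bracket is positive because $\coth t>1/t>\operatorname{csch}t$. Stirling's formula and (4) show that $d\ln H/dp\to0$ as $p\to\infty$. Thus $-d\ln H/dp$ is completely monotone, and hence so is $H$. By Bernstein's theorem, $H=\int_{[0,\infty)}e^{-pt}d\nu(t)$ for a positive measure $\nu$.

The ratio of cosines in (A2) is the two-sided Laplace transform of

$$F(t)=\frac1{\pi m}\,\frac{\cosh(t/2m)}{\cosh(t/m)+\cos(\psi/m)},\qquad \frac\psi m=\pi\,\frac{n-2}{n+2}.$$

Uniqueness of the Mellin transform therefore gives

$$K(x)=\int_{[0,\infty)}F(t+\ln x)\,d\nu(t). \tag{A3}$$

**Consequences.** Since $F>0$, both $\tau$ and $\Phi$ are convex. The tangent to $\tau$ at $x=1$ gives the first inequality of (12). Since $\Phi\to0$ at infinity, it is also decreasing, which gives the second.

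The function $F$ decreases for $t>0$, so $K(x)\le K(1)$ for $x\ge1$. For $n\le6$ we have $\cos(\psi/m)\ge0$, and therefore

$$\Big|\frac{d\ln F}{dt}\Big|\le\frac n{n+2}\,\max_{t\ge0}\,(2\tanh2t-\tanh t)<\frac34\times1.2<1 .$$

Hence $K(x)\le K(1)/x$ for $x\le1$. Integrating (A1) twice gives

$$\tau\le1-x+\frac{k(1-x)^2}{x}\quad(x\le1),\qquad \tau\le1-x+2k(x-1-\ln x)\quad(x\ge1).$$

With $\ln x\ge2(x-1)/(x+1)$ for $x\ge1$, this proves (13).

## Appendix B: An improved contour for $d=8$

Let $n=5$ and $h=r/\sqrt f$, so that in general $z=-ish$ and $dy=dr/(r\sqrt f)$. The proof of the upper bound in (8) applies on any contour with $\operatorname{Re}(\Omega\,dy)>0$, with

$$I_-=\int\frac{(\operatorname{Im}d\alpha)^2}{4\operatorname{Re}(\Omega\,dy)} .$$

We choose the arc

$$r=\varrho\,e^{i(2\pi/5-\delta)},\qquad \varrho^5=\frac{\sin7\delta}{\sin2\delta},$$

with $\delta$ decreasing from $\pi/7$ to $0$, followed by the ray $\arg r=2\pi/5$, $\varrho^5\ge7/2$. On the arc $f=e^{-2i\delta}\sin5\delta/\sin7\delta$. On the whole contour, therefore, $h=e^{2\pi i/5}\eta$ with $\eta$ increasing from $0$ to $\infty$, and $z=e^{-i\pi/10}X$.

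No zero of $f$ lies between this contour and the original ray. By the maximum principle, $\pi/5\le\arg h\le2\pi/5$ in that region, so it contains no turning point either. Both $N$ and $\Phi$ are thus unchanged.

Let $\gamma=d\eta/dy=\eta(7f-5)/(2\sqrt f)$. On the outer ray $0<\gamma\le\eta$. On the arc,

$$\gamma=\frac{7\varrho}2\big(e^{-i\delta}-te^{i\delta}\big),\qquad t=\frac{5\sin7\delta}{7\sin5\delta}\le e^{-4\delta^2},$$

where the inequality follows from the Taylor series of $\ln(\sin u/u)$, whose coefficients are negative. Thus $4\sin^2\delta\le\ln(1/t)\le(1-t)/\sqrt t$, and

$$\frac{d\eta}{\operatorname{Re}dy}=\frac{7\varrho}{2\cos\delta}\Big[1-t+\frac{4t\sin^2\delta}{1-t}\Big]\le\frac{7\,(7/2)^{1/5}}{2\cos(\pi/7)}\cdot\frac54<6.25 .$$

Everywhere on the contour $dy$ lies in the first quadrant, while $\sqrt{1+z^2}$ has real part at least $1$ and non-positive imaginary part. Therefore

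$$\operatorname{Re}(\Omega\,dy)\ge\kappa\operatorname{Re}dy\ge\frac{\kappa\,dX}{6.25s+X}.$$

Using (9) with $\psi=\pi/10$, we obtain the values used in section III:

$$I_-\le\frac1{4\kappa}\Big[6.25\,s\,\frac{\pi\sin^2\psi}{8\cos\psi}+\frac{\psi}{2\sin2\psi}-\frac14\Big]\le\frac{0.041x+0.005}{\kappa}.$$
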